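\documentclass[aps,prd,notitlepage,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}{\partial}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Superradiant scattering of a massive scalar field at one frequency determines the rotating black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Different rotating black holes can amplify a scalar wave by almost the same amount. For the magnetically charged Ghosh--Kumar black hole, numerical results have suggested a correspondence with the Kerr--Newman solution. We show that no exact correspondence exists, as a consequence of a general uniqueness theorem. We consider separable, asymptotically flat, rotating black holes with two free radial functions, extremal ones included. At any fixed frequency above the mass threshold, we derive the amplification factor at large multipole number $l$, with relative error $O(\ln l/l)$ uniformly for $m/l$ bounded away from zero. We then invert this formula. If the radial functions are real analytic, the amplification factors of a massive scalar field at a single frequency determine the mass, the spin and both functions. No scattering phase is needed. For Kerr-like metrics with an analytic mass function, a massless field suffices. For the Ghosh--Kumar black hole, the ratio of its amplification factor to that of any rotating Kerr--Newman black hole grows or decays exponentially in $l$, except at isolated values of $m/l$. We also prove that the magnetic charge strictly suppresses the amplification of high multipoles, and that it acts as a running electric charge of smaller magnitude.
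\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A bosonic wave with frequency $\omega$ and azimuthal number $m$ is amplified by a rotating black hole (BH) when $0<\omega<m\Omega_+$, where $\Omega_+$ is the angular velocity of the horizon. The effect goes back to Zel'dovich \cite{Zeldovich}. Starobinsky \cite{Starobinsky} computed the amplification factor $Z_{lm}$ of the Kerr BH at low frequency, and Ref.~\cite{Brito} reviews the later developments. Since $Z_{lm}$ depends on the strong field region, it has been evaluated for many deformations of Kerr, mostly by numerical integration or by low frequency matching (see, for example, \cite{Franzin,Tang}). How far such data can distinguish one model from another is discussed in the recent review \cite{KZ}.

BHs sourced by nonlinear electrodynamics provide a sharp test of this question. In the static case their absorption spectra can be very close to those of Reissner--Nordstr\"om BHs \cite{Macedo}. Karmakar \cite{Karmakar} studied the rotating, magnetically charged solution of Ghosh and Kumar (GK) \cite{GK}, and computed $Z_{lm}$ numerically for a massive scalar field in the modes $l=m=1,2$. He found that the magnetic charge widens the superradiant window and lowers the amplification over most of it. He also found that the $l=m=1$ curve can be matched by a Kerr--Newman (KN) BH of slightly smaller charge, and suggested a correspondence between the two spacetimes. This raises the question whether two different rotating BHs can have the same amplification factors.

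Two lines of work are closest to this question. Daud\'e and Nicoleau \cite{DN1,DN2} proved uniqueness theorems at fixed energy for Dirac fields on Reissner--Nordstr\"om--de Sitter and KN--de Sitter BHs. They recover the parameters of the BH and certain radial functions. Their data are complex transmission or reflection coefficients, their spacetimes have a cosmological horizon, and their fields are not superradiant. The second line uses transmission probabilities only, and inverts the Gamow tunnelling formula by an Abel transform \cite{Cole}. It has been applied to BHs in \cite{Voelkel} and to rotating analogue systems in \cite{Albuquerque}. That method is approximate, and it recovers the width of the barrier rather than its shape.

In the present work we prove that amplification factors alone, at a single frequency, determine the exterior metric within a class containing two free analytic functions (Theorem~\ref{thm.unique}). To our knowledge this is the first uniqueness theorem for rotating BHs with arbitrary radial functions that uses no phase information. We borrow the idea of Abel inversion from \cite{Cole,Voelkel}, and remove its ambiguity by sending $l$ to infinity at fixed $\omega$. The outer wall of the barrier then recedes into the weak field region, where its contribution is explicit. The inner wall sweeps through the ergoregion as $m/l$ varies, so only one unknown turning point remains. The analytical input is an asymptotic formula for $Z_{lm}$ with a controlled error (Theorem~\ref{thm.asym}). WKB estimates of the Kerr barrier are classical \cite{Zouros}, and our error control follows Olver's method \cite{Olver}. Applied to the GK BH, these results rule out an exact correspondence with KN. They also establish, for high multipoles, the trends found numerically in \cite{Karmakar} for the lowest one (Theorem~\ref{thm.GK}).

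Sec.~\ref{background} introduces the spacetimes. Sec.~\ref{field} separates the field equation, and Sec.~\ref{amp} expresses the amplification factor through a Wronskian. The asymptotic formula is derived in Sec.~\ref{asym} and inverted in Sec.~\ref{inverse}. Sec.~\ref{compare} compares the GK and KN BHs, and Sec.~\ref{concl} concludes.

We use the signature $(-,+,+,+)$ and geometrical units with $\hbar=1$.

\section{Ghosh--Kumar black hole and a general class of rotating spacetimes}\label{background}

We consider the line element
\be\label{metric}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\varphi\right)^2+\frac{\sin^2\theta}{\Sigma}\left[(h+a^2)d\varphi-a\,dt\right]^2+\Sigma\left(\frac{dr^2}{\Delta}+d\theta^2\right),
\ee
where $\Sigma=h+a^2\cos^2\theta$, and $\Delta$ and $h$ are functions of $r$. Metrics of this form arise from the modified Newman--Janis algorithm \cite{Azreg}. We call the background \emph{admissible} if the following conditions hold.
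\begin{itemize}
\item[(H1)] The spin satisfies $a>0$. The functions $\Delta$ and $h$ are smooth on $[r_+,\infty)$, with $h>0$, $\Delta(r_+)=0$, and $\Delta'>0$ for $r>r_+$.
\item[(H2)] There is a constant $M>0$ such that, for every $j\ge0$, the $j$th derivatives of $\Delta-r^2+2Mr$ and of $h-r^2$ are $O(r^{-j})$ as $r\to\infty$.
\end{itemize}
We call it \emph{analytic} if, in addition, $\Delta$ and $h$ are real analytic on $(r_+,\infty)$. Condition (H2) fixes the origin of $r$ and identifies $M$ as the mass. Degenerate horizons are allowed, and $\Omega_+=a/(h(r_+)+a^2)$. The choice $h=r^2$ gives the G\"urses--G\"ursey metrics \cite{GG}, which are Kerr metrics with an $r$-dependent mass function.

By (H1), $y=\Delta(r)$ can serve as a radial coordinate. We denote the inverse function by $r(y)$ and put $w(y)=\Delta'(r(y))$. From (H2),
\be\label{w.asym}
r(y)=M+\sqrt y+o(1),\qquad w(y)^2=4y+O(1)\qquad (y\to\infty).
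\ee
The KN BH with charge $Q$ has $h=r^2$ and
\be\label{KN}
\Delta=(r-M)^2-b^2,\qquad w_{\rm KN}^2=4(y+b^2),\qquad b^2=M^2-a^2-Q^2\ge0 .
\ee

The GK BH with magnetic charge $q>0$ has $h=r^2$ and \cite{GK}
\be\label{GK}
\Delta=r^2+a^2-\frac{2Mr^2}{s},\qquad s=\sqrt{r^2+q^2}.
\ee
We assume that $\Delta$ has a positive zero, and $r_+$ is the largest one. This forces $q<2M$. With $u=M/s$ and $v=q^2/s^2$ we have
\be
\Delta'=2r\left[1-u(1+v)\right].
\ee
The bracket increases strictly with $r$ and is nonnegative at $r_+$. Hence $\Delta'>0$ and $u<1$ for $r>r_+$, and the GK BH is admissible and analytic. Since $\pr_q\Delta>0$, the radius $r_+$ decreases with $q$ and $\Omega_+$ increases. This is the widening of the window seen in \cite{Karmakar}.

Two further properties will be needed. First, using $r^2=s^2(1-v)$, we find
\[
\tfrac14\Delta'^2-\Delta+a^2=(1-v)\left[M^2(1+v)^2-2uq^2\right].
\]
Since $M^2v=u^2q^2$, this can be written as
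\be\label{Qeff}
w_{\rm GK}^2=4\left(y+M^2-a^2-Q_{\rm eff}^2\right),\qquad Q_{\rm eff}^2=q^2\left[(1-v)\,u(2-u)+u^2v^2\right].
\ee
Because $0<u,v<1$, we have
\be\label{Qrange}
0<Q_{\rm eff}<q,\qquad Q_{\rm eff}\to0\quad(r\to\infty).
\ee
Comparison with \eqref{KN} shows that $Q_{\rm eff}$ plays the role of a running charge.

Second, $w_{\rm GK}(y)$ decreases strictly with $q$ at fixed $y$, $M$ and $a$. To see this, put $D=s^3-M(s^2+q^2)>0$, so that $\pr_q\Delta/\Delta'=Mqr/D$. Then
\be\label{wq}
\pr_q w\big|_y=\Delta'\,\pr_r\!\left(\frac{\pr_q\Delta}{\Delta'}\right)=\frac{Mq\Delta'}{D^2}\left[-2s^3+Ms^2+3q^2(s-M)\right]<0 .
\ee
For the last inequality, recall that $s>M$. If $s\le2M$, then $q<s$ shows that the bracket is less than $s^2(s-2M)\le0$. If $s>2M$, then $q<2M$ shows that it is less than $-(s-2M)(2s^2+3Ms-6M^2)<0$.

\section{Massive scalar test field in the rotating background}\label{field}

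For the metric \eqref{metric}, $\sqrt{-g}=\Sigma\sin\theta$, and the equation $(\Box-\mu^2)\Phi=0$ separates with $\Phi=\me^{-\mi\omega t+\mi m\varphi}R(r)S(\theta)$. We fix a frequency $\omega>\mu\ge0$ and write $k=\sqrt{\omega^2-\mu^2}$. The angular equation is the spheroidal equation
\be
\frac{1}{\sin\theta}\frac{d}{d\theta}\left(\sin\theta\frac{dS}{d\theta}\right)+\left(a^2k^2\cos^2\theta-\frac{m^2}{\sin^2\theta}+\Lambda_{lm}\right)S=0,
\ee
with eigenvalues labelled in increasing order by $l\ge|m|$. The min--max principle gives
\be\label{minmax}
l(l+1)-a^2k^2\le\Lambda_{lm}\le l(l+1).
\ee
For the radial equation we use the coordinate $z=-\int_r^\infty dr/\Delta$, which runs from $-\infty$ at the horizon to $0$ at infinity. Then
\be\label{radial}
R_{zz}=UR,\qquad U=\Delta\left(\Lambda_{lm}+a^2\omega^2-2am\omega+\mu^2h\right)-K^2,\qquad K=\omega(h+a^2)-am .
\ee
It is convenient to introduce
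\be
\nu=l+\tfrac12,\qquad \xi=\frac{am}{\nu},\qquad P=h+a^2-\Delta,\qquad B=\omega^2(h+a^2)^2-\mu^2h\Delta .
\ee
In these variables the potential is exactly
\be\label{U}
U=\nu^2(\Delta-\xi^2)+2\nu\xi\omega P-B+c\,\Delta,\qquad c=\Lambda_{lm}-\nu^2+a^2\omega^2 .
\ee
The constant $c$ is bounded uniformly in $l$ and $m$ by \eqref{minmax}. Condition (H2) gives
\be\label{PB}
P=2Mr+O(1),\qquad B=k^2r^4+2M\mu^2r^3+O(r^2).
\ee
Here and below, expansions at large $r$ may be differentiated any number of times.

\section{Amplification factor as a Wronskian}\label{amp}

The flux $\operatorname{Im}(\bar RR_z)$ is independent of $z$. At infinity there are outgoing and incoming solutions
\be
R_\pm\sim|U|^{-1/4}\exp\left(\pm\mi\int|U|^{1/2}dz\right),
\ee
with fluxes $\pm1$. They behave as $\me^{\pm\mi kr}/(\sqrt k\,r)$, up to a logarithmic phase. The solution that is ingoing at the horizon behaves as
\be
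R_{\rm in}\sim|K(r_+)|^{-1/2}\exp\left(-\mi\int K\,dz\right),\qquad r\to r_+ .
\ee
We write $R_{\rm in}=\mathcal I R_-+\mathcal R R_+$. The amplification factor is $Z_{lm}=|\mathcal R/\mathcal I|^2-1$, as in \cite{Brito,Karmakar}.

In the superradiant range $\omega<m\Omega_+$ we have $K(r_+)<0$, so $R_{\rm in}$ has flux $+1$ and $|\mathcal R|^2-|\mathcal I|^2=1$. The Wronskian with respect to $z$ is $W[R_{\rm in},R_+]=2\mi\,\mathcal I$. Therefore
\be\label{Z.W}
Z_{lm}=\frac{1}{|\mathcal I|^2}=\frac{4}{\left|W[R_{\rm in},R_+]\right|^2}.
\ee
Near the horizon $|U|^{1/2}=-K+O(\Delta)$, and $\Delta\,dz=dr$ is integrable. Up to a constant phase, $R_{\rm in}$ is thus also the solution asymptotic to $|U|^{-1/4}\exp(\mi\int|U|^{1/2}dz)$. This holds for degenerate horizons as well.

\section{Asymptotic methodology and results}\label{asym}

In this section we fix an admissible background and a number $\sigma_0\in(0,1)$, and let $l\to\infty$ with $\sigma_0l\le m\le l$. All such modes are superradiant for large $l$, and $\xi$ stays in a compact subset of $(0,a]$. Every error term below is uniform in $m$. We write $r_\xi=r(\xi^2)$, and fix a large radius $r_c$, independent of $l$ and $m$, with $\Delta(r_c)\ge2a^2$.

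\subsection{Turning points}

On $[r_+,r_c]$, Eq.~\eqref{U} gives
\be\label{inner}
U/\nu^2=\Delta-\xi^2+O(1/\nu),
\ee
together with all $r$-derivatives. By (H1), $U$ has exactly one zero there for large $\nu$. It is simple and lies at $r_1=r_\xi+O(1/\nu)$.

For $r\ge r_c$,
\be\label{outer}
U=\nu^2r^2-k^2r^4+O(\nu^2r+r^3).
\ee
If $r_c$ is large enough, $U$ is positive and comparable to $\nu^2r^2$ on $[r_c,\nu/(2k)]$. It is negative and comparable to $-r^4$ on $[2\nu/k,\infty)$. On both intervals $|\pr_r^jU|\le Cr^{-j}|U|$ for $j=1,2$. Between them we put $r=\nu x$ and obtain
\be\label{middle}
U/\nu^4=x^2-k^2x^4+O(1/\nu),\qquad \nu z=-1/x+O(1/\nu),
\ee
together with all $x$-derivatives. This interval contains exactly one zero $r_2$, also simple. Hence there is a single barrier, with action
\be
\mathcal A=\mathcal A_1+\mathcal A_2,\qquad \mathcal A_1=\int_{r_1}^{r_c}\sqrt U\,\frac{dr}{\Delta},\qquad \mathcal A_2=\int_{r_c}^{r_2}\sqrt U\,\frac{dr}{\Delta}.
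\ee

\subsection{Transmission through the barrier}

We treat the intervals $(r_+,r_c]$ and $[r_c,\infty)$ separately, by the method of Ref.~\cite{Olver}, Chap.~11. On each of them we define a monotone variable $\zeta$ by $\zeta\zeta_z^2=U$, with $\zeta=0$ at the turning point. At the horizon and at infinity $\zeta\to-\infty$. At $r_c$ we have $\frac23\zeta^{3/2}=\mathcal A_1$ or $\mathcal A_2$, respectively. The function $Y=|\zeta_z|^{1/2}R$ satisfies
\be
Y_{\zeta\zeta}=(\zeta+\psi)Y,\qquad \psi=-|\zeta_z|^{-3/2}\pr_z^2|\zeta_z|^{-1/2}=\frac{5}{16\zeta^2}+\frac{\zeta\,(4UU_{zz}-5U_z^2)}{16U^3}.
\ee
We claim that on each interval
\be\label{V}
\mathcal V\equiv\int|\psi|\,|\zeta|^{-1/2}d\zeta=O(\ln\nu/\nu).
\ee

\emph{Near a turning point.} Take a fixed compact $z$-interval containing all the points $r_1$ in its interior. For $r_2$, take the interval of \eqref{middle} and replace $z$ by $\nu z$, which leaves $\zeta$ and $\psi$ unchanged. In both cases the equation has the form $R_{zz}=\nu^2fR$. Up to a reflection of $z$, we have $f=(z-z_0)f_1$, where $f_1$ is bounded below by a positive constant and has bounded derivatives. Then
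\[
\zeta=\nu^{2/3}(z-z_0)\left[\frac32\int_0^1\sqrt{t\,f_1(z_0+t(z-z_0))}\,dt\right]^{2/3}.
\]
Thus $\nu^{-2/3}\zeta$ has bounded derivatives, and its first derivative is bounded away from zero. It follows that $\psi=O(\nu^{-4/3})$ and $\zeta=O(\nu^{2/3})$, so this interval contributes $O(1/\nu)$ to $\mathcal V$. At its ends $|\zeta|$ is of order $\nu^{2/3}$.

\emph{Away from the turning points.} The term $5/(16\zeta^2)$ contributes $O(1/\nu)$, because $|\zeta|$ is at least of order $\nu^{2/3}$. The other term contributes at most a constant times
\be\label{LG}
\int|U|^{-1/2}\left(\frac{U_z^2}{U^2}+\frac{|U_{zz}|}{|U|}\right)dz .
\ee
For $r\le r_c$, $|U|$ is comparable to $\nu^2$, while $U_z$ and $U_{zz}$ are $O(\nu^2\Delta)$. Since $\Delta\,dz=dr$, the integral is $O(1/\nu)$. For $r\ge r_c$, the bounds following \eqref{outer} show that \eqref{LG} is at most
\[
C\int|U|^{-1/2}dr\le C'\int_{r_c}^{\nu/(2k)}\frac{dr}{\nu r}+C'\int_{2\nu/k}^\infty\frac{dr}{r^2}=O(\ln\nu/\nu).
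\]
This proves \eqref{V}.

Now let $Y_0=\sqrt\pi\,(\Bi\pm\mi\Ai)$. As $\zeta\to-\infty$, these two functions are travelling waves of unit flux with opposite directions. Consider the Volterra equation
\be\label{volterra}
Y(\zeta)=Y_0(\zeta)+\pi\int_{-\infty}^\zeta\left[\Bi(\zeta)\Ai(t)-\Ai(\zeta)\Bi(t)\right]\psi(t)Y(t)\,dt .
\ee
Put $E=\exp[\frac23\max(\zeta,0)^{3/2}]$ and $\langle\zeta\rangle=1+|\zeta|$. The standard Airy bounds are $|\Ai|\le C\langle\zeta\rangle^{-1/4}/E$ and $|\Bi|\le C\langle\zeta\rangle^{-1/4}E$, with $\langle\zeta\rangle^{1/4}$ in place of $\langle\zeta\rangle^{-1/4}$ for the derivatives. For $t\le\zeta$, the kernel is therefore at most $C\langle\zeta\rangle^{-1/4}\langle t\rangle^{-1/4}E(\zeta)/E(t)$. Iteration gives a solution with
\be
\langle\zeta\rangle^{1/4}|Y-Y_0|+\langle\zeta\rangle^{-1/4}|Y_\zeta-Y_{0,\zeta}|\le C\left(\me^{C\mathcal V}-1\right)E .
\ee
The same bound holds with $\mathcal V$ integrated only up to $\zeta$, so the error vanishes as $\zeta\to-\infty$. With the appropriate sign in $Y_0$, this solution gives $R_{\rm in}$ on the inner interval and $R_+$ on the outer one, up to constant phases.

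At $r_c$ we have $\zeta^{-3/2}=O(1/\nu)$ and $U_z/U^{3/2}=O(1/\nu)$. The first estimate allows us to replace $Y_0$ by $\zeta^{-1/4}E$ and $Y_{0,\zeta}$ by $\zeta^{1/4}E$. The two together show that differentiating the factor $|\zeta_z|^{-1/2}$ produces a relative correction $O(1/\nu)$. Dropping the constant phases, we obtain at $r_c$
\be
R_{\rm in}\simeq U^{-1/4}\me^{\mathcal A_1},\quad \pr_zR_{\rm in}\simeq U^{1/4}\me^{\mathcal A_1},\quad R_+\simeq U^{-1/4}\me^{\mathcal A_2},\quad \pr_zR_+\simeq-U^{1/4}\me^{\mathcal A_2},
\ee
each with relative error $O(\ln\nu/\nu)$. Substitution in \eqref{Z.W} gives
\be\label{gamow}
Z_{lm}=\me^{-2\mathcal A}\left[1+O(\ln\nu/\nu)\right].
\ee

\subsection{Evaluation of the action}

We use the following expansion. Let $f$ and $g$ be smooth on a compact interval, and let $f$ have a single zero, which is simple and interior. For a small perturbation $p$,
\be\label{taylor}
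\int(f+p)_+^{1/2}g=\int f_+^{1/2}g+\frac12\int_{f>0}\frac{p\,g}{\sqrt f}+O\left(\|p\|_{C^3}^2\right),
\ee
where $f_+=\max(f,0)$. Away from the zero this is Taylor's theorem. Near the zero, take $f+tp$ as the integration variable. The integrand becomes a fixed square root times a function that is $C^2$ in $t$, and Taylor's theorem applies again.

Applying \eqref{taylor} with $f=\Delta-\xi^2$ and $g=1/\Delta$, on an interval that stays away from $r_+$, we get
\be\label{A1}
\mathcal A_1=\nu\int_{r_\xi}^{r_c}\frac{\sqrt{\Delta-\xi^2}}{\Delta}\,dr+\xi\omega\int_{r_\xi}^{r_c}\frac{P\,dr}{\Delta\sqrt{\Delta-\xi^2}}+O(1/\nu).
\ee

For $r\ge r_c$ we define a coordinate $\varrho$ by
\be\label{rho}
\frac{d\ln\varrho}{dr}=\frac{\sqrt{\Delta-\xi^2}}{\Delta},\qquad \lim_{r\to\infty}\frac\varrho r=1 .
\ee
The right-hand side of the first equation is $(r-M)^{-1}+O(r^{-3})$, so $\varrho=r-M+O(1/r)$. From \eqref{PB},
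\[
\frac{B}{\Delta-\xi^2}=k^2r^2+2M\omega^2r+O(1)=k^2\varrho^2+2\beta\varrho+O(1),\qquad \beta=M(\omega^2+k^2).
\]
Consequently, with $\varrho_c=\varrho(r_c)$,
\be\label{A2def}
\mathcal A_2=\int_{\varrho_c}^\infty\left(\nu^2-k^2\varrho^2+p\right)_+^{1/2}\frac{d\varrho}{\varrho},\qquad p=-2\beta\varrho+\frac{2\nu\xi\omega P}{\Delta-\xi^2}+O(1),
\ee
and $|p|\le C(\varrho+\nu/\varrho)$.

We expand \eqref{A2def} to first order in $p$. On $\varrho\le\nu/(2k)$ the remainder is at most $C\nu^{-3}\int p^2d\varrho/\varrho=O(1/\nu)$. On the rest of the barrier we put $\varrho=\nu x$. There $p/\nu^2$ is $O(1/\nu)$ together with its $x$-derivatives, and \eqref{taylor} again gives a remainder $O(1/\nu)$. The integrals that occur are
\begin{align*}
\int_{\varrho_c}^{\nu/k}\sqrt{\nu^2-k^2\varrho^2}\,\frac{d\varrho}{\varrho}&=\nu\ln\frac{2\nu}{\me k\varrho_c}+O(1/\nu),\\
\int_{\varrho_c}^{\nu/k}\frac{d\varrho}{\sqrt{\nu^2-k^2\varrho^2}}&=\frac{\pi}{2k}+O(1/\nu),\\
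\int_{\varrho_c}^{\nu/k}\frac{P}{\Delta-\xi^2}\,\frac{\nu}{\sqrt{\nu^2-k^2\varrho^2}}\,\frac{d\varrho}{\varrho}&=\int_{r_c}^\infty\frac{P\,dr}{\Delta\sqrt{\Delta-\xi^2}}+O(1/\nu).
\end{align*}
The last one follows from $P/(\Delta-\xi^2)=O(1/\varrho)$ and the finiteness of $\int_0^1x^{-2}[(1-x^2)^{-1/2}-1]\,dx$. The $O(1)$ term in $p$ contributes $O(\ln\nu/\nu)$. Hence
\be\label{A2}
\mathcal A_2=\nu\ln\frac{2\nu}{\me k\varrho_c}-\frac{\pi\beta}{2k}+\xi\omega\int_{r_c}^\infty\frac{P\,dr}{\Delta\sqrt{\Delta-\xi^2}}+O(\ln\nu/\nu).
\ee

To combine \eqref{A1} and \eqref{A2}, we define, for every $\xi>0$,
\begin{align}
G(\xi)&=\lim_{L\to\infty}\left[\int_{r_\xi}^L\frac{\sqrt{\Delta-\xi^2}}{\Delta}\,dr-\ln L\right],\label{Gdef}\\
H(\xi)&=\xi\int_{r_\xi}^\infty\frac{N\,dr}{\Delta\sqrt{\Delta-\xi^2}},\qquad N=h+a^2-\Delta-M\Delta' .\label{Hdef}
\end{align}
The function $N$ is bounded by (H2). By \eqref{rho}, the first integral in \eqref{A1} equals $G(\xi)+\ln\varrho_c$. Moreover $P=N+M\Delta'$, and $\xi\int_{\xi^2}^\infty y^{-1}(y-\xi^2)^{-1/2}dy=\pi$. Thus $r_c$ drops out, and
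\be
\mathcal A=\nu\left[\ln\frac{2\nu}{\me k}+G(\xi)\right]+\omega H(\xi)-\frac{\pi M(\omega-k)^2}{2k}+O(\ln\nu/\nu).
\ee
Together with \eqref{gamow}, this proves the following result.

\begin{theorem}\label{thm.asym}
Fix an admissible background, $\omega>\mu\ge0$ and $\sigma_0\in(0,1)$. As $l\to\infty$, uniformly for $\sigma_0l\le m\le l$,
\be\label{main}
Z_{lm}=\left(\frac{\me k}{2\nu}\right)^{2\nu}\exp\left[-2\nu G(\xi)-2\omega H(\xi)+\frac{\pi M(\omega-k)^2}{k}\right]\left[1+O\!\left(\frac{\ln l}{l}\right)\right],
\ee
where $\nu=l+\frac12$ and $\xi=am/\nu$.
\end{theorem}

No smallness of $M\omega$, $M\mu$ or the charge is assumed.

\subsection{Kerr--Newman black hole}

For KN we have $N=2M^2-Q^2$, and both integrals are elementary:
\be\label{GHKN}
G_{\rm KN}=\ln\frac{2}{\sqrt{b^2+\xi^2}}-\frac\xi b\arctan\frac b\xi,\qquad H_{\rm KN}=\frac{2M^2-Q^2}{b}\arctan\frac b\xi .
\ee
The extremal case is the limit $b\to0$.

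These expressions give an independent check of \eqref{main}. For Kerr with $\mu=0$ and $\omega\to0$, Starobinsky's formula \cite{Starobinsky,Brito} reads
\[
Z_{lm}\simeq4am\,\omega^{2l+1}(2b)^{2l}\left[\frac{l!}{(2l)!\,(2l+1)!!}\right]^2\prod_{j=1}^l\left(j^2+\frac{a^2m^2}{b^2}\right).
\]
For large $l$, Stirling's formula turns the right-hand side into
\[
\left(\frac{\me\,\omega\sqrt{b^2+\xi^2}}{4\nu}\right)^{2\nu}\exp\left(\frac{2\nu\xi}{b}\arctan\frac b\xi\right).
\]
This agrees with \eqref{main} and \eqref{GHKN}, including the prefactor.

\section{Analysis of the inverse problem at one frequency}\label{inverse}

\subsection{Inversion of the two integrals}

Passing to the coordinate $y$, and subtracting the integral \eqref{Gdef} for $w=2\sqrt y$, we have
\begin{align}
G(\xi)&=\ln\frac{2}{\me\,\xi}+\int_{\xi^2}^\infty\frac{\sqrt{y-\xi^2}}{y}\left(\frac1{w(y)}-\frac1{2\sqrt y}\right)dy,\label{Gy}\\
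H(\xi)&=\xi\int_{\xi^2}^\infty\frac{N\,dy}{y\,w(y)\sqrt{y-\xi^2}} .\label{Hy}
\end{align}
By \eqref{w.asym} and the boundedness of $N$,
\be\label{large}
G(\xi)=\ln\frac{2}{\me\,\xi}+O(\xi^{-2}),\qquad H(\xi)=O(\xi^{-1})\qquad(\xi\to\infty).
\ee

For an analytic background, $G$ and $H$ are real analytic on $(0,\infty)$. Indeed, both involve integrals $\int_t^\infty(y-t)^{\pm1/2}g(y)\,dy$ with $g$ real analytic and $t=\xi^2$. Split such an integral at a fixed $y_*>t$. The part beyond $y_*$ is holomorphic for $\operatorname{Re}t<y_*$. In the remaining part, substitute $y=t+(y_*-t)\tau$ with $0\le\tau\le1$. The result is analytic in $t$, because $g$ is holomorphic near each compact subinterval of $(0,\infty)$.

Next let $A(t)=\int_t^\infty g(y)(y-t)^{-1/2}dy$, with $g$ continuous and $O(y^{-3/2})$. Fubini's theorem gives Abel's formula
\[
\int_y^\infty g=\frac1\pi\int_y^\infty\frac{A(t)\,dt}{\sqrt{t-y}} .
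\]
By \eqref{Gy} and \eqref{Hy}, the functions $-G'(\xi)/\xi$ and $H(\xi)/\xi$ have the form $A(\xi^2)$, with $g=1/(yw)$ and $g=N/(yw)$ respectively. Therefore
\be\label{abel}
\frac{1}{y\,w}=\frac2\pi\frac{d}{dy}\int_{\sqrt y}^\infty\frac{G'(\xi)\,d\xi}{\sqrt{\xi^2-y}},\qquad
\frac{N}{y\,w}=-\frac2\pi\frac{d}{dy}\int_{\sqrt y}^\infty\frac{H(\xi)\,d\xi}{\sqrt{\xi^2-y}} .
\ee

\subsection{Uniqueness}

We say that a sequence of modes has \emph{direction} $\sigma$ if $l\to\infty$, $m\le l$ and $m/l\to\sigma$. Consider two analytic backgrounds, the second marked by a tilde, probed with the same $\mu$ and $\omega$. Suppose that there are infinitely many $\sigma\in[\sigma_0,1]$ for which $\tilde Z_{lm}/Z_{lm}\to1$ along some sequence of direction $\sigma$. We show in three steps that the backgrounds coincide.

\emph{Step 1: the spin and the function $w$.} Take the logarithm of \eqref{main} and divide by $\nu$. This gives $\tilde G(\tilde a\sigma)=G(a\sigma)$ for each of these directions. They accumulate at a positive value, so by analyticity the identity holds for all $\sigma>0$. Letting $\sigma\to\infty$ and using \eqref{large}, we find $\tilde a=a$. Hence $\tilde G=G$, and \eqref{abel} gives $\tilde w=w$. Since $dr/dy=1/w$, Eq.~\eqref{w.asym} yields
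\be\label{shift}
\tilde r(y)=r(y)+\delta,\qquad \delta=\tilde M-M .
\ee

\emph{Step 2: the function $N$.} The terms proportional to $\nu$ now cancel exactly in $\tilde Z_{lm}/Z_{lm}$, for every mode. The remaining terms of \eqref{main} give
\[
2\omega\left[\tilde H(\xi)-H(\xi)\right]=\frac{\pi\delta\,(\omega-k)^2}{k}
\]
at $\xi=a\sigma$ for each of our directions. By analyticity this holds for all $\xi>0$. The left-hand side tends to zero as $\xi\to\infty$, so both sides vanish. By \eqref{abel}, $\tilde N=N$ as functions of $y$. From the definition of $N$ we conclude that, at equal values of $y$,
\be\label{last}
\tilde h-h=\delta\,w,\qquad \delta\,(\omega-k)^2=0 .
\ee

\emph{Step 3: the mass.} If $\mu>0$, then $k\ne\omega$ and $\delta=0$. Suppose instead that $\mu=0$, with $h=r^2$ and $\tilde h=\tilde r^2$. Then \eqref{shift} and \eqref{last} give $\delta\,(2r+\delta-\Delta')=0$. Since $2r-\Delta'\to2M$ at infinity, it follows that $\delta\,(M+\tilde M)=0$, and again $\delta=0$. In both cases \eqref{shift} and \eqref{last} show that the radial functions agree.

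\begin{theorem}\label{thm.unique}
Consider two analytic admissible backgrounds and a single frequency $\omega>\mu$. Assume either that $\mu>0$, or that $\mu=0$ and both backgrounds have $h=r^2$. Suppose that, for some $\sigma_0>0$, there are infinitely many $\sigma\in[\sigma_0,1]$ such that $\tilde Z_{lm}(\omega)/Z_{lm}(\omega)\to1$ along some sequence of direction $\sigma$. Then
\[
\tilde M=M,\qquad \tilde a=a,\qquad \tilde r_+=r_+,\qquad \tilde\Delta=\Delta,\qquad \tilde h=h .
\]
In particular, the superradiant amplification factors at one frequency determine the exterior metric.
\end{theorem}

The proof is constructive. The data give $G(a\sigma)$ and the order-one term of \eqref{main} for $0<\sigma\le1$. After analytic continuation in $\sigma$, Eqs.~\eqref{large} and \eqref{abel} return the metric.

\subsection{Role of the hypotheses}

Two examples show that the hypotheses of Theorem~\ref{thm.unique} cannot simply be omitted.

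First let $\mu=0$ and allow a general $h$. For $\delta>0$ define $\tilde\Delta(r+\delta)=\Delta(r)$ and $\tilde h(r+\delta)=h(r)+\delta\Delta'(r)$. This is an admissible background of mass $M+\delta$ with the same $G$ and $H$. By \eqref{main}, $\tilde Z_{lm}/Z_{lm}\to1$ in every direction $\sigma\in(0,1]$. It is the mass of the field that removes this degeneracy.

Second, drop analyticity. Start from a non-extremal background and a nonzero smooth function $\chi$ with compact support in $(a^2,\infty)$. Keep $M$ and $a$, and set
\[
\frac1{\tilde w}=\frac1w+\frac{2\epsilon\,y}{\pi}\int_y^\infty\frac{\chi''(t)\,dt}{\sqrt{t-y}},\qquad \frac{\tilde N}{\tilde w}=\frac Nw .
\]
For small $\epsilon\neq0$ this defines an admissible background that agrees with the original one at large $r$. Eqs.~\eqref{Gy} and \eqref{Hy} give $\tilde G(\xi)=G(\xi)+\epsilon\chi(\xi^2)$ and $\tilde H=H$. The two backgrounds are thus different. But physical modes have $\xi<a$, so again $\tilde Z_{lm}/Z_{lm}\to1$ in every direction $\sigma\in(0,1]$.

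Both examples concern asymptotic equality. We do not claim that they give exactly equal amplification factors.

\section{Comparison of the Ghosh--Kumar and Kerr--Newman black holes}\label{compare}

For any two admissible backgrounds, Theorem~\ref{thm.asym} gives, along every sequence of direction $\sigma\in(0,1]$,
\be\label{rate}
\lim\frac1l\ln\frac{Z_{lm}}{\tilde Z_{lm}}=2\left[\tilde G(\tilde a\sigma)-G(a\sigma)\right].
\ee
Take the first to be a GK BH and the second to be any rotating KN BH. If \eqref{rate} vanished for infinitely many $\sigma\in[\sigma_0,1]$, Step 1 above would give $w_{\rm GK}=w_{\rm KN}$. By \eqref{KN} and \eqref{Qeff}, $Q_{\rm eff}$ would then be constant, which contradicts \eqref{Qrange}.

Next, \eqref{Gy} shows that a pointwise decrease of $w$ increases $G$. By \eqref{wq}, $G_{\rm GK}(\xi)$ increases strictly with $q$ at fixed $M$ and $a$, for every $\xi>0$. The increase between two given charges is continuous in $\xi$, so it has a positive lower bound on compact sets.

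Finally, assume $a^2+q^2\le M^2$, so that a KN BH with the same $M$ and $a$ exists for every $Q\in[0,q]$. Eqs.~\eqref{KN}, \eqref{Qeff} and \eqref{Qrange} give
\be\label{order}
G_{\rm KN}\big|_{Q=0}<G_{\rm GK}<G_{\rm KN}\big|_{Q=q},
\ee
while
\be\label{slope}
0<\frac{\pr G_{\rm KN}}{\pr(Q^2)}=\int_{\xi^2}^\infty\frac{\sqrt{y-\xi^2}\,dy}{4y\,(y+b^2)^{3/2}}\le\frac{1}{6\xi^2}.
\ee
For each $\sigma$ there is therefore a unique $Q(\sigma)\in(0,q)$ with $G_{\rm KN}(a\sigma)=G_{\rm GK}(a\sigma)$. Also $|G_{\rm GK}-G_{\rm KN}|\le q^2/(6\xi^2)$ for every $Q\in[0,q]$.

It remains to see how $Q(\sigma)$ varies. Differentiating \eqref{Qeff}, we find
\be
\frac{dQ_{\rm eff}^2}{dr}=-\frac12\Delta'(\Delta''-2)=-\frac{Mq^2(r^2-2q^2)}{s^5}\,\Delta' .
\ee
Our assumption implies $r_+\ge\sqrt2\,q$. Indeed, $\Delta(M)\le a^2+q^2-M^2\le0$ gives $r_+\ge M$, which settles the case $q<M/\sqrt3$. For $q\ge M/\sqrt3$ we have $\Delta(\sqrt2\,q)\le(q-M/\sqrt3)(q-\sqrt3M)\le0$. Thus $Q_{\rm eff}$ decreases strictly outside the horizon.

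Let $\xi_1=a\sigma_1<\xi_2=a\sigma_2$, and put $d(y)=1/w_{\rm GK}-1/w_{\rm KN}$ with $Q=Q(\sigma_1)$. The function $d$ has the sign of $Q_{\rm eff}-Q$, and
\[
\int_{\xi_1^2}^\infty d(y)\,\frac{\sqrt{y-\xi_1^2}}{y}\,dy=0 .
\]
Hence $d$ changes sign exactly once, from positive to negative, at some $y_0>\xi_1^2$. The ratio $\kappa(y)=[(y-\xi_2^2)_+/(y-\xi_1^2)]^{1/2}$ is nondecreasing, and strictly increasing for $y>\xi_2^2$. Therefore
\[
G_{\rm GK}(\xi_2)-G_{\rm KN}(\xi_2)=\int_{\xi_1^2}^\infty d(y)\left[\kappa(y)-\kappa(y_0)\right]\frac{\sqrt{y-\xi_1^2}}{y}\,dy<0 .
\]
By \eqref{slope}, this means $Q(\sigma_2)<Q(\sigma_1)$. We collect these conclusions in a theorem.

\begin{theorem}\label{thm.GK}
Fix a GK BH with $a,q>0$, a frequency $\omega>\mu\ge0$, and $\sigma_0\in(0,1)$.
\begin{enumerate}
\item[(i)] Take any rotating KN BH, with any mass, spin and charge. For all but finitely many directions $\sigma\in[\sigma_0,1]$, the quantity $l^{-1}\ln(Z^{\rm GK}_{lm}/Z^{\rm KN}_{lm})$ has a nonzero limit.
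\item[(ii)] If $0\le q'<q$, with the same $M$ and $a$, there is $\gamma>0$ such that $Z^{\rm GK}_{lm}(q)\le\me^{-\gamma l}Z^{\rm GK}_{lm}(q')$ for all large $l$ and $\sigma_0l\le m\le l$.
\item[(iii)] Let $a^2+q^2\le M^2$, and consider the KN BHs with the same $M$ and $a$ and with $0\le Q\le q$. In each direction $\sigma\in(0,1]$, the limit in (i) is at most $q^2/(3a^2\sigma^2)$ in modulus. It vanishes for exactly one charge $Q(\sigma)$. This charge lies in $(0,q)$ and decreases strictly with $\sigma$.
\end{enumerate}
\end{theorem}

Part (i) excludes an exact correspondence between the two families at every frequency. Parts (ii) and (iii) are the high multipole counterparts of the numerical findings of \cite{Karmakar}. The magnetic charge lowers the amplification, the matching KN charge is smaller than $q$, and the mismatch is small when $q$ is small. However, the matching charge depends on $m/l$. A KN BH of the same mass and spin that is fitted to the modes $m=l$ fails exponentially in every other direction.

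\section{Conclusion and future outlook}\label{concl}

We have derived the high multipole amplification factor of a massive scalar field, at any fixed frequency, for a class of rotating BHs with two free radial functions. For analytic backgrounds the formula can be inverted, so the amplification factors at one frequency determine the exterior metric. The resemblance between the GK and KN BHs is therefore only approximate. At high multipoles it is governed by the running charge $Q_{\rm eff}(r)$, which is smaller than $q$ and vanishes at infinity.

Our results have definite limits. They are asymptotic in $l$, and we have not made the constant in the error term explicit. They do not bound the difference between the two $l=m=1$ curves, which may be very small. Moreover, $Z_{lm}$ decays faster than exponentially in $l$, and the reconstruction uses analytic continuation. Theorem~\ref{thm.unique} thus describes the information contained in superradiant scattering and is not an observational procedure.

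Two questions remain open here. One is whether exact equality of all amplification factors determines a background that is only smooth. The other is whether a single mode, known on an interval of frequencies, is enough. It would also be natural to extend the analysis to charged fields, which couple directly to the magnetic charge.

\begin{thebibliography}{99}
\bibitem{Zeldovich} Ya.~B. Zel'dovich, JETP Lett. \textbf{14}, 180 (1971).
\bibitem{Starobinsky} A.~A. Starobinsky, Sov. Phys. JETP \textbf{37}, 28 (1973).
\bibitem{Brito} R. Brito, V. Cardoso and P. Pani, \emph{Superradiance}, Lect. Notes Phys. \textbf{971} (2020), arXiv:1501.06570.
\bibitem{Franzin} E. Franzin, S. Liberati and M. Oi, Phys. Rev. D \textbf{103}, 104034 (2021), arXiv:2102.03152.
\bibitem{Tang} J. Tang, Y. Huang and H. Zhang, \emph{Scalar absorption beyond geometric optics in Klein-Gordon-separable Johannsen black hole spacetimes}, arXiv:2605.28094.
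\bibitem{KZ} R. Konoplya and A. Zhidenko, \emph{Grey-body factors of black holes}, arXiv:2610.24356.
\bibitem{Macedo} C.~F.~B. Macedo and L.~C.~B. Crispino, Phys. Rev. D \textbf{90}, 064001 (2014).
\bibitem{Karmakar} R. Karmakar, \emph{Superradiant scattering of massive scalar field due to magnetically charged rotating black hole}, arXiv:2408.11410.
\bibitem{GK} S.~G. Ghosh and R. Kumar Walia, Ann. Phys. (N.Y.) \textbf{434}, 168619 (2021).
\bibitem{DN1} T. Daud\'e and F. Nicoleau, \emph{Inverse scattering at fixed energy in de Sitter-Reissner-Nordstr\"om black holes}, arXiv:1004.1466.
\bibitem{DN2} T. Daud\'e and F. Nicoleau, \emph{Direct and inverse scattering at fixed energy for massless charged Dirac fields by Kerr-Newman-de Sitter black holes}, arXiv:1307.2842.
\bibitem{Cole} M.~W. Cole and R.~H. Good, Phys. Rev. A \textbf{18}, 1085 (1978); J.~C. Lazenby and D.~J. Griffiths, Am. J. Phys. \textbf{48}, 432 (1980).
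\bibitem{Voelkel} S.~H. V\"olkel, R. Konoplya and K.~D. Kokkotas, \emph{The inverse problem for Hawking radiation}, arXiv:1902.07611.
\bibitem{Albuquerque} S. Albuquerque, S.~H. V\"olkel, K.~D. Kokkotas and V.~B. Bezerra, \emph{Inverse problem of analog gravity systems II: Rotation and energy-dependent boundary conditions}, arXiv:2406.16670.
\bibitem{Zouros} T.~J.~M. Zouros and D.~M. Eardley, Ann. Phys. (N.Y.) \textbf{118}, 139 (1979).
\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{Azreg} M. Azreg-A\"{\i}nou, Phys. Rev. D \textbf{90}, 064041 (2014).
\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. \textbf{16}, 2385 (1975).
\end{thebibliography}

\end{document}
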